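\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\begin{center}
{\Large Prescribing Klazar Violators and Uplines}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
David Callan found a bijection from $n$-edge increasing ordered trees to
perfect matchings of $[2n]$ that turns each Klazar violator $i$ with partner
$j$ into the match $\{2i,2j-1\}$. We give a short proof of this correspondence.
It rests on one count: if $m$ compatible pairs $(i,j)$ are prescribed, then
exactly $(2n-2m-1)!!$ trees have them, and so do exactly $(2n-2m-1)!!$
matchings. We also realize the correspondence by a simple algorithm, and
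obtain in a few lines each Callan's generating function for violators and his
refined formula for matchings with no even-to-larger-odd matches.
\end{abstract}

\section{Introduction}

Klazar \cite{klazar} counted the sequences of ordered trees that start from a
single vertex and gain one leaf at each of $n$ steps. Callan \cite{callan}
identified these sequences with the increasing ordered trees that have no
``Klazar violators'', and went on to relate violators to perfect matchings.
We recall his terms.

An \emph{increasing ordered tree} of size $n$ (from now on, a \emph{tree}) has
vertices $0,1,\ldots,n$, every child is larger than its parent, and siblings
are ordered from left to right. The \emph{big cohort} of a vertex $i\ge 1$ is
the longest run of siblings immediately to the left of $i$ that are all larger
than $i$. The vertex $i$ is a \emph{Klazar violator} if its big cohort is
nonempty and has a minimum that is less than all children of $i$. Its
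\emph{partner} is then the larger of its left neighbor and its rightmost child
(the left neighbor, if $i$ is a leaf). We write $V(T)$ for the set of
(violator, partner) pairs of a tree $T$.

A \emph{matching} of size $n$ is a partition of $[2n]=\{1,\ldots,2n\}$ into
pairs. We picture it on two rows of dots, calling $2i-1$ ``$i$ top'' and $2i$
``$i$ bot''. An \emph{upline} $i\nearrow j$ is a match of $i$ bot with $j$ top
where $i<j$, that is, of an even number with a larger odd number. We write
$U(M)$ for the set of pairs $(i,j)$ such that $i\nearrow j$ is an upline of
$M$.

\begin{theorem}[{\cite[Theorem 14]{callan}}]\label{main}
For each $n\ge1$ there is a bijection $T\mapsto M$ from trees of size $n$ to
matchings of size $n$ such that $V(T)=U(M)$.
\end{theorem}

Callan's proof uses an involution that moves subtrees, an auxiliary bijection
between two classes of vertices, and a recursion with six cases. We know of no
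other proof of the full statement, but there is later work on the objects with
$V(T)=\emptyset$ or $U(M)=\emptyset$. The closest is by Ren \cite{ren}, who
characterized the codes of violator-free trees and carried them to a class of
signed permutations. Ma, Ma, Yeh and Xu \cite{mmyx} gave a bijection between a
class of signed permutations and the upline-free matchings.

Our approach is to require certain pairs and say nothing about the others. The
count then becomes a product, the same one for trees as for matchings, and
Theorem~\ref{main} follows by inclusion--exclusion. (Comparing two families in
this way is the standard method of sieve equivalence \cite{wilf}.) No
restructuring of trees and no encoding of matchings is needed.

The paper is arranged as follows. Section 2 reads $V(T)$ off the usual code
for $T$. Section 3 does the count and completes the proof of
Theorem~\ref{main}. Section 4, which is independent of Section 3, is for the
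reader who wants an efficient algorithm for a bijection and its inverse.
Sections 5 and 6 derive Callan's generating function and his summation
formula. Throughout, $\Stir{n}{k}$ is the number of partitions of $[n]$ into
$k$ blocks, and $(-1)!!=1$.

\section{Klazar Violators in the Build-Tree Code}

Grow a tree from its root by inserting the leaves $1,2,\ldots,n$ in turn. Put
$w_k=L_i$ if $k$ is inserted as the left neighbor of $i$, and $w_k=R_i$ if it
is inserted as the rightmost child of $i$. Each place for a new leaf has
exactly one such description. So trees of size $n$ correspond bijectively to
the \emph{codes} $w_1\cdots w_n$ in which $w_k$ is one of the $2k-1$ letters
\[
R_0,\ L_1,R_1,\ \ldots,\ L_{k-1},R_{k-1}.
\]
These are the build-tree codes of \cite{callan}. For $i\ge1$, call $L_i$ and
$R_i$ the \emph{$i$-letters}. The following lemma is Ren's observation about
violators \cite{ren}, supplemented by the location of the partner.

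\begin{lemma}\label{code}
The pair $(i,j)$ belongs to $V(T)$ iff the first $i$-letter in the code of $T$
is $L_i$ and the last $i$-letter is in position $j$.
\end{lemma}

\noindent\textbf{Proof}\quad
Follow two lists as the tree grows: the big cohort of $i$ and the children of
$i$. Both are empty when $i$ is inserted. A later vertex $k$ is larger than
all vertices already present, so the only change it can make to a list is to
join it. It joins the first list at the right end iff $w_k=L_i$, and the
second at the right end iff $w_k=R_i$. If it joins a list anywhere else, it
changes neither the smallest nor the rightmost entry.

Hence the smallest and rightmost entries of the big cohort are the positions
of the first and last $L_i$, and the big cohort is empty if there is no $L_i$.
The same holds for the children and $R_i$. So $i$ is a violator iff the first
$i$-letter is $L_i$. In that case the left neighbor of $i$ is the rightmost
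entry of its big cohort, and so the partner is the position of the last
$i$-letter. \qed

\medskip
Figure 1 shows an example.

\begin{center}
\begin{picture}(140,92)(-5,-15)
\put(60,0){\line(-4,3){40}}
\put(60,0){\line(0,1){60}}
\put(60,0){\line(4,3){40}}
\put(100,30){\line(-1,2){15}}
\put(100,30){\line(1,2){15}}
\put(60,0){\circle*{4}}   \put(57,-13){\footnotesize 0}
\put(20,30){\circle*{4}}  \put(9,28){\footnotesize 5}
\put(60,30){\circle*{4}}  \put(49,28){\footnotesize 2}
\put(100,30){\circle*{4}} \put(106,25){\footnotesize 1}
\put(60,60){\circle*{4}}  \put(57,66){\footnotesize 4}
\put(85,60){\circle*{4}}  \put(82,66){\footnotesize 6}
\put(115,60){\circle*{4}} \put(112,66){\footnotesize 3}
\end{picture}

{\small The tree with code $R_0\,L_1\,R_1\,R_2\,L_2\,L_3$ has
$V(T)=\{(1,3),(3,6)\}$.}

\medskip
Figure 1
\end{center}

\section{A Counting Proof of Callan's Theorem}

\textbf{Definition}\quad A set of pairs $(i,j)$ with $1\le i<j\le n$ is
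\emph{admissible} (on $[n]$) if no two of its pairs have the same first entry
or the same second entry.

\medskip
Clearly $U(M)$ is admissible. So is $V(T)$: a violator has one partner, and by
Lemma~\ref{code} a partner $j$ determines its violator as the subscript of
$w_j$.

\begin{prop}\label{count}
Let $A$ be an admissible set of $m$ pairs on $[n]$. Among trees and matchings
of size $n$,
\[
\#\{T: V(T)\supseteq A\}\;=\;(2n-2m-1)!!\;=\;\#\{M: U(M)\supseteq A\}.
\]
\end{prop}

\noindent\textbf{Proof}\quad
The $m$ prescribed uplines occupy $2m$ distinct dots, and the other dots may
be matched freely. This gives the second equality.

For the first, we begin by counting the codes in which, for each $(i,j)\in A$,
the last $i$-letter is in position $j$. Call these $m$ positions
\emph{special}, and choose the letters from left to right. At the special
position $j$ there are two choices, $L_i$ and $R_i$, and both letters are
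forbidden from then on. If $k$ is the $r$th nonspecial position, then $k-r$
special positions precede it and each has forbidden two letters of its own.
So the number of choices for $w_k$ is
\[
(2k-1)-2(k-r)=2r-1.
\]
As $r$ runs from $1$ to $n-m$, we obtain $2^m(2n-2m-1)!!$ codes.

For each $(i,j)\in A$ we may interchange $L_i$ and $R_i$ throughout such a
code. These $m$ independent interchanges divide the codes into classes of size
$2^m$. In exactly one member of each class the first $i$-letter is $L_i$ for
all $(i,j)\in A$. By Lemma~\ref{code}, these members are the codes of the trees
with $V(T)\supseteq A$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main}}\quad
For admissible $A$, let
\[
\delta(A)=\#\{T:V(T)=A\}-\#\{M:U(M)=A\}.
\]
Proposition~\ref{count} says that $\sum_{B\supseteq A}\delta(B)=0$, the sum
being over admissible $B$. By downward induction on $|A|$, every $\delta(A)$ is
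zero. For each $A$, pair off the trees with $V(T)=A$ and the matchings with
$U(M)=A$, say in lexicographic order. \qed

\section{An Explicit Bijection}

We now construct a bijection for Theorem~\ref{main} directly from
Lemma~\ref{code}. The reversal in the first step is Ren's \cite{ren}, and the
enlargement in the second is the usual one, also employed in \cite{callan}. A
suitable naming of the dots takes the place of Callan's auxiliary bijection
and table of cases.

\medskip
\noindent\textbf{Step 1}\quad In the code of $T$, for each $i\ge1$, reverse
the order of the $i$-letters within the positions they occupy. Call the result
$v_1\cdots v_n$. This operation is an involution on codes. Say that $(i,j)$ is
a \emph{final pair} of a code if its last $i$-letter is an $L_i$ in position
$j$. By Lemma~\ref{code}, $V(T)$ is the set of final pairs of $v_1\cdots v_n$.

\medskip
\noindent\textbf{Step 2}\quad Starting from the empty matching $M_0$, build
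$M_k$ from $M_{k-1}$ for $k=1,\ldots,n$. First name the dots of $M_{k-1}$
afresh. The dot $i$ bot is named $L_i$. If $i\nearrow j$ is an upline, $j$ top
is named $R_i$. The other top dots receive the unused names among
$R_1,\ldots,R_{k-1}$ in increasing order. Thus
\begin{equation}\label{names}
\text{an upline from $i$ joins the dots named $L_i$ and $R_i$.}
\end{equation}
Now add the dots $k$ top and $k$ bot. If $v_k=R_0$, match them to each other.
Otherwise match the dot named $v_k$ to $k$ top, and its former mate to $k$ bot.

\begin{prop}
The map $T\mapsto M_n$ is a bijection from trees of size $n$ to matchings of
size $n$, and $V(T)=U(M_n)$.
\end{prop}

\noindent\textbf{Proof}\quad
Every matching of size $k$ arises from exactly one pair $(M_{k-1},v_k)$.
Indeed, if $k$ top and $k$ bot are matched to each other, delete them and take
$v_k=R_0$. Otherwise delete them and join their mates to get $M_{k-1}$, and
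take for $v_k$ the name in $M_{k-1}$ of the dot that was matched to $k$ top.
So Step 2, like Step 1, is a bijection.

We show by induction that $U(M_k)$ is the set of final pairs of
$v_1\cdots v_k$. The letter $R_0$ changes neither set. Appending an $i$-letter
$v_k$ removes the final pair starting with $i$, if there is one, and creates
the final pair $(i,k)$ iff $v_k=L_i$. It has the same effect on uplines. By
(\ref{names}) it breaks the upline from $i$, if there is one, and no other.
The new match at $k$ bot is not an upline, and the new match at $k$ top is an
upline, namely $i\nearrow k$, iff $v_k=L_i$. \qed

\medskip
For the tree of Figure 1, Step 1 gives $R_0\,R_1\,L_1\,L_2\,R_2\,L_3$ and
Step 2 runs as follows, with the dots written as numbers in $[12]$.
\[
\begin{array}{c|c|c|l|l}
k & v_k & \text{dot named }v_k & M_k & \text{uplines}\\ \hline
1 & R_0 & - & 1\ 2 & \\
2 & R_1 & 1 & 1\ 3\,/\,2\ 4 & \\
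3 & L_1 & 2 & 1\ 3\,/\,2\ 5\,/\,4\ 6 & 1\nearrow3\\
4 & L_2 & 4 & 1\ 3\,/\,2\ 5\,/\,4\ 7\,/\,6\ 8 & 1\nearrow3,\ 2\nearrow4\\
5 & R_2 & 7 & 1\ 3\,/\,2\ 5\,/\,4\ 10\,/\,6\ 8\,/\,7\ 9 & 1\nearrow3\\
6 & L_3 & 6 & 1\ 3\,/\,2\ 5\,/\,4\ 10\,/\,6\ 11\,/\,7\ 9\,/\,8\ 12
  & 1\nearrow3,\ 3\nearrow6
\end{array}
\]

\section{The Distribution of Violators and Uplines}

We use a classical correspondence \cite[Section 2.4]{stanley}. The pairs of an
admissible set link the elements of $[n]$ into disjoint increasing chains, and
each pair lowers the number of chains by one. So admissible sets of $m$ pairs
correspond to partitions of $[n]$ into $n-m$ blocks, and the block minima are
the numbers that are not second entries. Proposition~\ref{count} now yields a
generating function that was found in \cite{callan} by solving a partial
differential equation.

\begin{cor}
The exponential generating function for trees by number of violators, and for
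matchings by number of uplines, with $x$ marking size and $y$ the statistic,
is
\[
\left(\frac{1-y}{2e^{x(y-1)}-1-y}\right)^{1/2}.
\]
\end{cor}

\noindent\textbf{Proof}\quad
Put $y=1+t$, so that $y^{|V(T)|}=\sum_{A\subseteq V(T)}t^{|A|}$. Summing over
trees of size $n$ gives
\[
\sum_T y^{|V(T)|}=\sum_{b}\Stir{n}{b}(2b-1)!!\,t^{n-b},
\]
and likewise for matchings. Now $\sum_n\Stir{n}{b}t^{n-b}x^n/n!=z^b/b!$ with
$z=(e^{tx}-1)/t$. So the generating function is
$\sum_b(2b-1)!!\,z^b/b!=(1-2z)^{-1/2}$, as stated. \qed

\medskip
Setting $y=0$ gives Klazar's generating function $\sqrt{e^x/(2-e^x)}$.

\section{Matchings Without Uplines}

Callan proves the next result by splitting a matching into a ``Stirling
matching'' and a ``perfect-power matching''. The splitting can be avoided by
reading all the opposite-parity matches as one set partition.

\begin{theorem}[{\cite[Theorem 8 and Proposition 6]{callan}}]
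There are $(2k-1)!!^2\Stir{n+1}{2k+1}$ matchings of size $n$ with no uplines
and $k$ even-to-even matches. Of these,
\[
(2k-1)!!^2\Stir{j}{2k}(2k+1)^{n-j}
\]
have $2j$ as the largest number in an even-to-even match, where $j=0$ if
$k=0$. In particular, $\sum_{k\ge0}(2k-1)!!^2\Stir{n+1}{2k+1}$ matchings of
size $n$ have no uplines.
\end{theorem}

\noindent\textbf{Proof}\quad
Such a matching has $k$ matches within each row and $n-2k$ matches between the
rows. Each of the latter joins some $a$ top to some $b$ bot with $a\le b$;
record it as $(a,b+1)$. The records form an arbitrary admissible set of $n-2k$
pairs on $[n+1]$, that is, an arbitrary partition of $[n+1]$ into $2k+1$
blocks. The $2k$ dots left in each row can be matched within the row in
$(2k-1)!!$ ways. This proves the first assertion.

The dot $b$ bot is among those left iff $b+1$ is a block minimum. So the
condition on $j$ says that the largest block minimum is $j+1$. To form such a
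partition, divide $[j]$ into $2k$ blocks, open a new block with $j+1$, and put
each of the $n-j$ remaining numbers into any of the $2k+1$ blocks. \qed

\end{document}
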